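\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\renewcommand{\theteoalpha}{\Alph{teoalpha}}
\newtheorem{coralpha}[teoalpha]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\newcommand{\TT}{\mathbf T}
\newcommand{\WW}{\mathbb W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sep}{\mathrm{sep}}

\title{The Walker Abel--Jacobi map over an arbitrary field}
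\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Casalaina-Martin and Vial proved that Walker's lift of the Abel--Jacobi map descends to subfields of the complex numbers. We extend this theorem to all fields, perfect or not. For a smooth projective variety and any codimension, we construct an algebraic intermediate Jacobian and a Walker intermediate Jacobian. We show that they descend, together with their Abel--Jacobi maps, to every field of definition, compatibly with all field extensions. In contrast, over every imperfect field we find a threefold whose algebraic representative in codimension two, in the sense of Murre, has no model over that field.
\end{abstract}

\maketitle

Let $X$ be a smooth projective variety of dimension $d$ over an algebraically closed field $k$ of characteristic $p\geq0$, and let $\A^n(X)\subseteq \CH^n(X)$ be the group of algebraically trivial classes. A homomorphism $\phi:\A^n(X)\to A(k)$ to an abelian variety is \emph{regular} if $t\mapsto\phi(Z_t-Z_{t_0})$ is a morphism $T\to A$ whenever $(T,t_0)$ is a smooth pointed variety and $Z\in\CH^n(T\times X)$.

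Over $\CC$, the basic example is Griffiths' Abel--Jacobi map $\psi$ onto the algebraic intermediate Jacobian $J_a^{2n-1}(X)$. Walker \cite{Walker} lifted it to a map $\psi_W$ along an isogeny $\alpha:J_W^{2n-1}(X)\to J_a^{2n-1}(X)$; see also \cite{Suzuki}. By an observation of Suzuki \cite[Thm.~2.3]{ACV}, $\psi_W$ is the initial lift of $\psi$ along an isogeny. Building on \cite{ACVdmij}, Achter, Casalaina-Martin and Vial proved that if $X$ is defined over $K\subseteq\CC$, then $\alpha$ has a unique model over $K$ for which $\psi$ and $\psi_W$ are $\Aut(\CC/K)$-equivariant \cite[Thm.~B]{ACV}. Our purpose is to remove the hypothesis on $K$.

\medskip

We first need to say what the Abel--Jacobi map is in positive characteristic. Throughout, $l$ is any prime and $\ell$ is a prime different from $p$. The subscript $\tau$ means the quotient by torsion, and $\WW$ is the ring of Witt vectors of $k$. For an abelian variety $A$ with dual $A^\vee$, put
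\[
\begin{aligned}
\TT_\ell A&=T_\ell A, &\qquad H_\ell&=H^{2n-1}(X,\ZZ_\ell(n))_\tau,\\
\TT_pA&=H^1_\cris(A^\vee/\WW), & H_p&=H^{2n-1}_\cris(X/\WW)_\tau .
\end{aligned}
\]
The second line is omitted if $p=0$. Let $\varphi$ be the crystalline Frobenius. We put $F=\varphi$ on $\TT_pA$ and $F=p^{1-n}\varphi$ on $H_p[1/p]$, and $V=pF^{-1}$ on both.

A \emph{family} is a pair $(C,Z)$ consisting of a smooth projective curve $C$, possibly disconnected, and a class $Z\in\CH^n(C\times X)$. It gives maps $Z_*:J(C)(k)\to\A^n(X)$ and $Z_*:\TT_lJ(C)\to H_l$. If $\phi$ is regular, then $\phi\circ Z_*$ is a homomorphism of abelian varieties $\phi_Z:J(C)\to A$. Let $N_l\subseteq H_l[1/l]$ be the subspace spanned by the images of all families. For $\ell\neq p$, this is the step $\mathrm N^{n-1}H^{2n-1}(X,\QQ_\ell(n))$ of the coniveau filtration \cite[\S1]{ACVbloch}. Define
\begin{equation}\label{E:L}
L_\ell=N_\ell\cap H_\ell,\qquad L_p=\sum_{j\geq0}F^jM,\quad\text{where } M=\bigcap_{i\geq0}V^{-i}(N_p\cap H_p).
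\end{equation}
Over $\CC$, the lattice $L_\ell$ is the Tate module of $J_a^{2n-1}(X)$. We call a regular homomorphism $\phi:\A^n(X)\to A(k)$ \emph{cohomological} if for every prime $l$ there is a linear map
\[
q_l:L_l\longrightarrow \TT_lA\qquad\text{such that}\qquad q_l\circ Z_*=\TT_l\phi_Z\quad\text{for all families }(C,Z).
\]

\begin{teoalpha}[Abel--Jacobi maps in any characteristic]\label{T:exist}
There is an initial cohomological regular homomorphism $\psi:\A^n(X)\to J_a^{2n-1}(X)$. It is surjective, and so are its maps $q_l$. Among the lifts of $\psi$ along \'etale isogenies there is an initial one,
\[
\A^n(X)\xrightarrow{\ \psi_W\ }J_W^{2n-1}(X)\xrightarrow{\ \alpha\ }J_a^{2n-1}(X).
\]
Both maps are functorial for correspondences and commute with extensions of algebraically closed fields. If $k=\CC$, they are the maps of Griffiths and of Walker. If $n=1$ (resp.\ $n=d$), both are the usual map to the Picard (resp.\ Albanese) variety.
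\end{teoalpha}

In particular, every map from $\A^n(X)$ to a Picard variety that is induced by a correspondence factors through $\psi$. Our main result is the following.

\begin{teoalpha}[Descent to any field of definition]\label{T:main}
Let $X$ be a smooth projective variety over an arbitrary field $K$, and let $\Omega\supseteq K$ be algebraically closed.
\begin{enumerate}
\item The isogeny $\alpha$ attached to $X_\Omega$ has a unique model $J^{2n-1}_{W,X/K}\to J^{2n-1}_{a,X/K}$ over $K$ for which $\psi$ and $\psi_W$ are $\Aut(\Omega/K)$-equivariant.
\item This model is independent of $\Omega$, is functorial for correspondences over $K$, and commutes with every extension of $K$, separable or not.
\item If $z\in\CH^n(X)$ is algebraically trivial over $\Omega$, then $\psi_W(z)$ is a $K$-point. More generally, if $T$ is a smooth $K$-variety and $Z\in\CH^n(T\times X)$ has algebraically trivial geometric fibers, then $t\mapsto\psi_W(Z_t)$ is a morphism $T\to J^{2n-1}_{W,X/K}$ defined over $K$.
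\end{enumerate}
\end{teoalpha}

For $K\subseteq\Omega=\CC$, part (1) is \cite[Thm.~B]{ACV}. Over a perfect field, (3) follows from (1). Over an imperfect field, automorphisms of $\Omega$ do not detect inseparable extensions, and both the existence of the model and (3) require crystalline arguments.

\begin{coralpha}[Coniveau]\label{C:coniveau}
For every $\ell\neq p$ there is a canonical $\Aut(\Omega/K)$-equivariant surjection
\[
q_\ell:\ H^{2n-1}(X_\Omega,\ZZ_\ell(n))_\tau\cap \mathrm N^{n-1}H^{2n-1}(X_\Omega,\QQ_\ell(n))\longrightarrow T_\ell J^{2n-1}_{a,X/K}.
\]
It is bijective if $\ell$-adic homological equivalence and numerical equivalence agree in codimension $n$ on $C\times X_\Omega$ for all smooth projective curves $C$.
\end{coralpha}

We do not know whether $q_\ell$ is always bijective when $p>0$. That would make $\dim N_\ell$ independent of $\ell$, which to our knowledge is open. No conjecture is used elsewhere in the paper.

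\medskip

The usual substitute for the intermediate Jacobian in positive characteristic is the \emph{algebraic representative} $\Ab^n$, the target of the initial regular homomorphism. It exists for $n=1,d$, and for $n=2$ by Murre \cite{Murre,Kahn}. When it exists, it descends to perfect fields \cite[Thm.~4.4]{ACVdcg}. A version over arbitrary fields, compatible with separable base change, is given in \cite{ACVfunctor}. Benoist and Wittenberg \cite[Introduction]{BW} point out that Murre's definition gives no descent datum over an imperfect field, and they construct a model when $X$ is a geometrically rational threefold. Theorem~\ref{T:main} recovers their abelian variety (Remark~\ref{R:BW}). In another direction, Scavia and Suzuki \cite{SS} study an $\ell$-adic Walker map with values in Galois cohomology. Our last result shows that in general the algebraic representative has no model at all.

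\begin{teoalpha}[Algebraic representatives need not descend]\label{T:counter}
Let $K$ be an imperfect field and let $2\leq n\leq d-1$. There is a smooth projective $K$-variety $X$ of dimension $d$ such that $\Ab^n(X_{\overline K})$ exists, the map $\Ab^n(X_{\overline K})\to J_W^{2n-1}(X_{\overline K})$ is a purely inseparable isogeny, and the abelian variety $\Ab^n(X_{\overline K})$ has no model over $K$, or even over $K^\sep$.
\end{teoalpha}

Thus Theorem~\ref{T:main} would fail over every imperfect field if the word ``\'etale'' were dropped from the definition of $\psi_W$.

\section{Lifting cohomological regular homomorphisms}

\subsection{Standard facts}\label{SS:facts}
We use the following.

\begin{enumerate}
\item[(F1)] Isogenies $A'\to A$ over $k$ correspond to systems of sublattices $\TT_lA'\subseteq\TT_lA$, with equality for almost all $l$ and with $\TT_pA'$ stable under $F$ and $V$. A homomorphism $B\to A$ lifts to $A'$ if and only if it maps $\TT_lB$ into $\TT_lA'$ for all $l$. Every Dieudonn\'e module is functorially the sum of its \emph{\'etale part}, on which $V$ is bijective, and a part on which $V$ is topologically nilpotent. The usual Tate module is $T_pA=(\TT_pA)^{V=1}$.

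\item[(F2)] (Chow; see \cite[\S3]{Conrad}.) Abelian varieties over a separably closed field acquire no new homomorphisms and no new abelian subvarieties over any extension field.

\item[(F3)] For every prime $l$ there is a map $\CH^n(X)[l^\infty]\to H^{2n-1}(X,\QQ_l/\ZZ_l(n))$ which is compatible with correspondences and is the Kummer isomorphism on curves \cite{Bloch,GS}; see also the appendix of \cite{ACVbloch}. For $l=p$ this is logarithmic Hodge--Witt cohomology, and $H^{2n-1}(X,\ZZ_p(n))$ maps to $H_p$ compatibly with the integral cycle classes of \cite{Gros}. Consequently, if $x\in T_lJ(C)[1/l]$ represents a torsion point $t$ with $Z_*t=0$ in $\CH^n(X)$, then $Z_*x\in H_l$.

\item[(F4)] \cite[Prop.~1.3, Thm.~1.5]{ACV} A group-theoretic lift of a regular homomorphism along an \'etale isogeny is regular. A surjective regular homomorphism $\phi$ has an initial lift along \'etale isogenies, characterized by being surjective on $T_l$ for all $l$. If $\phi$ is $\Aut(k/K)$-equivariant for given $K$-models of $X$ and of its target, then this isogeny has a unique $K$-model making the lift equivariant.
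\end{enumerate}

Let $\widetilde N_l\subseteq H_l$ be the sum of the images of all families. Families can be added by taking disjoint unions, so for each $l$ a single family has image $\widetilde N_l$. Since $Z_*$ commutes with $F$ and $V$, the lattice $\widetilde N_p$ is stable under both. Hence, for some $c$,
\[
\widetilde N_p\subseteq M\subseteq N_p\cap H_p\subseteq p^{-c}\widetilde N_p
\qquad\text{and}\qquad L_p\subseteq p^{-c}\widetilde N_p .
\]
So the sum and the intersection in \eqref{E:L} stabilize after finitely many terms. As $VM\subseteq M$, we see that $L_p$ is a lattice in $N_p$ stable under $F$ and $V$. It follows that the maps $q_l$ are unique, and that $q_p$ commutes with $F$ and $V$. A correspondence from $X$ to $X'$ carries families to families, and therefore carries $L_l(X)$ into $L_l(X')$, in the appropriate codimensions.

The image of a regular homomorphism $\phi$ is an abelian subvariety, and it is the image of some $\phi_Z$: take a family for which the image of $\phi_Z$ has largest dimension. If $\phi$ is cohomological, it remains so as a map onto its image, because abelian subvarieties give saturated submodules of $\TT_lA$.

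\subsection{Spreading out crystalline cohomology}\label{SS:spread}
Let $p>0$. Let $R\subseteq k$ be a smooth algebra over a perfect subfield $k_0$, over which $X$ and finitely many families and abelian varieties have smooth projective models. Choose a $p$-adically complete smooth lift $\widetilde R$ of $R$ with a lift $\sigma$ of Frobenius. A map from $R$ to a perfect field $k'$ lifts uniquely to a Frobenius-equivariant map $\widetilde R\to\WW(k')$. The localization $\widetilde R_{(p)}$ is a discrete valuation ring, over which $\WW(k)$ is faithfully flat.

Crystalline cohomology relative to $\widetilde R$ is a perfect complex whose formation commutes with base change \cite[\S7]{BO}. Over $\widetilde R_{(p)}$ it is a sum of shifts of free modules and of cones of powers of $p$. So the same is true over $\widetilde R$ after shrinking $\Spec R$. Then
\[
\mathcal H=H^{2n-1}_\cris(X/\widetilde R)_\tau\qquad\text{and}\qquad \mathcal D(A)=H^1_\cris(A^\vee/\widetilde R)
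\]
are free, and they specialize to $H_p$ and $\TT_pA$ at every geometric point. They carry Gauss--Manin connections. The linear maps $Z_*:\mathcal D(J(C))\to\mathcal H$, $V:\mathcal D(A)\to\sigma^*\mathcal D(A)$ and $F:\sigma^*\mathcal H[1/p]\xrightarrow{\sim}\mathcal H[1/p]$ are horizontal and compatible with specialization.

\subsection{Lifting along arbitrary isogenies}

\begin{lem}\label{L:regular}
Let $\phi:\A^n(X)\to A(k)$ be regular, let $A'\to A$ be an isogeny, and let $\phi':\A^n(X)\to A'(k)$ be a homomorphism lifting $\phi$. If $\phi'\circ Z_*$ is a morphism $J(C)\to A'$ for every family, then $\phi'$ is regular.
\end{lem}

\begin{proof}
By (F4) we may assume that the isogeny is purely inseparable. Then some Frobenius $A'\to A'^{(p^e)}$ factors through $A$. Let $f:T(k)\to A'(k)$ be the map given by a cycle parameterized by a smooth pointed variety $T$. Its composition with this Frobenius is a morphism. So $f$ is continuous, and $(h\circ f)^{p^e}$ is regular for every local function $h$ on $A'$.

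The restriction of $f$ to any smooth curve in $T$ is a morphism, since cycles extend to the smooth compactification. A regular function that is a $p$-th power on every smooth curve has zero differential, so it is a $p$-th power. Applying this $e$ times shows that $h\circ f$ is regular.
\end{proof}

The reduction to finite fields in the next proof is inspired by the proof of \cite[Prop.~1.3]{ACV}.

\begin{pro}\label{P:lift}
Let $\phi:\A^n(X)\to A(k)$ be cohomological, and let $A'\to A$ be an isogeny with $q_l(L_l)\subseteq\TT_lA'$ for all $l$. Then $\phi$ lifts to a cohomological regular homomorphism to $A'$.
\end{pro}

\begin{proof}
By (F1), each $\phi_Z$ lifts uniquely to $f_Z:J(C)\to A'$. Every class in $\A^n(X)$ has the form $Z_*b$. Since families can be added, the rule $Z_*b\mapsto f_Z(b)$ defines a homomorphism provided that $Z_*b=0$ implies $f_Z(b)=0$. This homomorphism is then regular by Lemma~\ref{L:regular}, and it is cohomological with the same maps $q_l$.

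Suppose that $Z_*b=0$ and $f(b)\neq0$, where $f=f_Z$. The point $f(b)$ lies in the kernel of the isogeny. After replacing $b$ by a multiple, we may assume that $f(b)$ has prime order $l$. Spread out all the data, including the relation $Z_*b=0$, over a ring $R\subseteq k$ that is smooth over $\FF_p$, or over $\ZZ[1/l]$ if $p=0$. We may assume that $f(b)$ vanishes nowhere. We claim that, after shrinking $\Spec R$, every geometric fiber satisfies
\begin{equation}\label{E:integral}
x\in T_lJ(C)[1/l]\ \text{ and }\ Z_*x\in H_l\quad\Longrightarrow\quad f(x)\in T_lA'.
\end{equation}

For $l\neq p$, this holds over $k$ by hypothesis, and hence everywhere by smooth and proper base change. For $l=p$, choose $m$ with $M=\bigcap_{i\leq m}V^{-i}(N_p\cap H_p)$, and consider the $\widetilde R$-linear map
\[
\theta=\big(\sigma^{i*}(Z_*)\circ V^i\big)_{0\leq i\leq m}:\ \mathcal D(J(C))\longrightarrow\bigoplus_{i=0}^m\sigma^{i*}\mathcal H .
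\]
Over $\WW(k)$, if a rational vector $x$ has $\theta(x)$ integral, then $Z_*x\in M\subseteq L_p$, so $f(x)$ is integral. By the theory of elementary divisors, $f=\rho\circ\theta$ for some linear map $\rho$ over $\WW(k)$. By faithful flatness such a $\rho$ exists over $\widetilde R_{(p)}$, and so over $\widetilde R$ after shrinking. In any geometric fiber, if $Vx=x$ and $Z_*x$ is integral, then $\theta(x)$ is integral, and hence so is $f(x)$. This proves \eqref{E:integral}.

Now pass to a geometric fiber over a closed point. There $b$ is torsion. Its $l$-primary component $t$ is an integer multiple of $b$, so $Z_*t=0$, while $f(t)=f(b)\neq0$. This contradicts (F3) and \eqref{E:integral}.
\end{proof}

\section{The Abel--Jacobi maps over an algebraically closed field}

\subsection{The universal property}
If $\phi:\A^n(X)\to A(k)$ is surjective and cohomological, then $q_\ell[1/\ell]$ is surjective, so $2\dim A\leq\dim N_\ell$. Let $\delta(X)$ be the largest value of $\dim A$ that occurs.

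\begin{lem}\label{L:criterion}
There is a surjective cohomological regular homomorphism $\psi:\A^n(X)\to J(k)$ with $\dim J=\delta(X)$ and with all $q_l$ surjective. Any such $\psi$ is initial among cohomological regular homomorphisms.
\end{lem}

\begin{proof}
Choose $\phi$ surjective and cohomological, with target $A$ of dimension $\delta(X)$. Some $\phi_Z$ is surjective. Therefore $q_l(L_l)$ is a lattice in $\TT_lA$, equal to it for almost all $l$, and stable under $F$ and $V$ if $l=p$. These lattices define an isogeny $J\to A$, and Proposition~\ref{P:lift} gives $\psi$.

For the second statement we argue as Saito \cite{Saito} and Murre \cite{Murre} do. Let $\phi':\A^n(X)\to A'(k)$ be cohomological, and let $A''\subseteq J\times A'$ be the image of $(\psi,\phi')$. The surjection $A''\to J$ is an isogeny because $\dim A''\leq\delta(X)$. It is surjective on each $\TT_l$, since $q_l$ factors through it. So it is an isomorphism, and $\phi'$ factors through $\psi$. The factorization is unique because $\psi$ is surjective.
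\end{proof}

We denote this $J$ by $J_a^{2n-1}(X)$, and define $\psi_W$ by (F4).

\subsection{Extending the algebraically closed field}

\begin{pro}\label{P:basechange}
Let $k\subseteq\Omega$ be algebraically closed fields. The formation of $N_l$, $L_l$, $\psi$ and $\psi_W$ commutes with base change from $k$ to $\Omega$.
\end{pro}

\begin{proof}
A family over $\Omega$ spreads out over a smooth $k$-algebra $R$, and its fibers at $k$-points are families over $k$. A map of lisse sheaves, or of free $\widetilde R$-modules, that vanishes at every $k$-point is zero. Apply this to $Z_*$ followed by the projection to $H_l[1/l]/N_l(X)$. We find that $N_l(X_\Omega)$ is spanned by $N_l(X)$. The statement for $L_l$ follows by flatness.

Let $\phi$ be regular over $k$. A class in $\A^n(X_\Omega)$ spreads out to a fiberwise algebraically trivial class over a smooth $k$-algebra $R\subseteq\Omega$. It therefore gives a point of $A(R)\subseteq A(\Omega)$. This defines an extension $\phi_\Omega$ of $\phi$. It is regular, as one sees by spreading out the parameter variety to a smooth $k$-variety; compare \cite[\S3]{ACVdcg}. If $\phi$ is cohomological then so is $\phi_\Omega$, because the identity $q_lZ_*=\TT_l\phi_Z$ can again be checked at $k$-points.

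Next let $\phi':\A^n(X_\Omega)\to A(\Omega)$ be surjective and cohomological. If $(C,Z)$ is a family over $k$ spanning $N_\ell$, then $\phi'_Z$ is surjective. By (F2), $A$ is isogenous to $(A_0)_\Omega$ for a quotient $A_0$ of $J(C)$. After composing with an isogeny we may assume that $A=(A_0)_\Omega$. By (F2) again, $\phi'_Z$ is defined over $k$ for every family over $k$, so $\phi'$ maps $\A^n(X)$ onto $A_0(k)$. This restriction is regular, since a morphism $T_\Omega\to (A_0)_\Omega$ that sends $T(k)$ into $A_0(k)$ is defined over $k$. It is cohomological by restriction of the maps $q_l$. Hence $\delta(X_\Omega)=\delta(X)$, and $\psi_\Omega$ is initial by Lemma~\ref{L:criterion}.

Finally, $(\psi_W)_\Omega$ lifts $\psi_\Omega$ along an \'etale isogeny and is surjective on every $T_l$. By (F4) it is the initial such lift.
\end{proof}

\subsection{Proof of Theorem~\ref{T:exist}}
Existence and base change are Lemma~\ref{L:criterion}, (F4) and Proposition~\ref{P:basechange}. Correspondences preserve the lattices $L_l$, so a correspondence followed by a cohomological regular homomorphism is cohomological. This makes $J_a$ functorial. The resulting homomorphisms preserve the images of the maps $T_l\psi$, so they lift to $J_W$ by \cite[Lem.~1.2]{ACV}.

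For $n=1$ (resp.\ $n=d$), we have $H_l=L_l=\TT_lA$, where $A$ is the Picard (resp.\ Albanese) variety. So the usual map to $A$ is cohomological. As it is initial among all regular homomorphisms, it equals both $\psi$ and $\psi_W$.

For $k=\CC$, Griffiths' map is cohomological with all $q_\ell$ bijective, so it is $\psi$ by Lemma~\ref{L:criterion}. Walker's map is its initial lift by \cite[Thm.~2.3]{ACV}. \qed

\section{Descent}

In this section $X$ is defined over a field $K$, and $k=\overline K$. We write $J_a$ for $J_a^{2n-1}(X_k)$.

\subsection{Descending the abelian variety}
As in \cite{ACVdmij}, we present $J_a$ as a quotient of the Jacobian of a curve over $K$. The new point is that the kernel descends as a scheme.

\begin{lem}\label{L:families}
For every family $(C',Z')$ over $k$ there is a family $(C,Z)$ over $K$ whose images in $\A^n(X_k)$ and in each $H_l[1/l]$ contain those of $(C',Z')$.
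\end{lem}

\begin{proof}
If $p>0$, then $C'^{(p^e)}$ is defined over $K^\sep$ for $e$ large. Push $Z'$ forward along the Frobenius $C'\to C'^{(p^e)}$. A multiple of the result by a power of $p$ is defined over $K^\sep$. These operations compose $Z'_*$ with an isogeny, so they do not change the images. Thus in any characteristic we may assume that the family is defined over a finite separable extension of $K$. Now regard it as a family over $K$.
\end{proof}

\begin{pro}\label{P:sep}
The abelian variety $J_a$ has a model over $K^\sep$.
\end{pro}

\begin{proof}
We may assume that $p>0$ and, by Proposition~\ref{P:basechange}, that $K$ is finitely generated. We are free to make finite separable extensions of $K$. Choose a family $(C,Z)$ over $K$ spanning $N_p$. Then $\psi_Z$ is surjective. By (F2) we may assume that the reduced identity component of its kernel is defined over $K$. Let $A$ be the quotient of $J(C)$ by it. We get an isogeny $A_k\to J_a$. The prime-to-$p$ part of its kernel is defined over $K^\sep$, so it remains to treat the $p$-part.

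Let $\Lambda$ be the Cohen ring of $K$ obtained by completing $\widetilde R_{(p)}$, where $R$ is smooth over $\FF_p$ with fraction field $K$. Extend the modules of \S\ref{SS:spread} to $\Lambda$, and let $\mathcal N\subseteq\mathcal H[1/p]$ be the span of the image of $Z_*$. The horizontal map $\mathcal D(J(C))[1/p]\to\mathcal D(A)[1/p]$ factors through $\mathcal N$, because it does so after extension to $\WW$. This gives a horizontal map $q:\mathcal N\to\mathcal D(A)[1/p]$ which induces $q_p$.

For a lattice $\mathcal E\subseteq\mathcal N$, write $F\mathcal E$ for the image of $\sigma^*\mathcal E$ under $F$. If $\mathcal E$ is stable under the connection, then so is $F\mathcal E$. Since $\mathcal N\cap\mathcal H$ is stable, so is
\[
\mathcal L=\sum_{j=0}^mF^j\Big(\bigcap_{i=0}^m p^{-i}F^i(\mathcal N\cap\mathcal H)\Big).
\]
The map $\Lambda\to\WW$ is faithfully flat and commutes with Frobenius, and $V^{-1}=p^{-1}F$. Hence $\mathcal L\otimes_\Lambda\WW=L_p$ for $m$ large. Because $q_p$ is surjective, it follows that
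\[
q(\mathcal L)\otimes_\Lambda\WW=\TT_pJ_a\qquad\text{inside }\TT_pA[1/p].
\]
By faithful flatness, $q(\mathcal L)$ contains $\mathcal D(A)$ and is stable under $F$ and $V$. It is stable under the connection, and topological quasi-nilpotence is inherited from the commensurable lattice $\mathcal D(A)$.

Over a field with a finite $p$-basis, the Dieudonn\'e functor is an equivalence between $p$-divisible groups and finite free $\Lambda$-modules with an integrable topologically quasi-nilpotent connection and horizontal $F$ and $V$ satisfying $FV=VF=p$ \cite[Thm.~4.1.1]{dJ}. So the inclusion $\mathcal D(A)\subseteq q(\mathcal L)$ comes from an isogeny with source $A[p^\infty]$ defined over $K$. Its kernel is a $K$-model of the $p$-part of $\ker(A_k\to J_a)$.
\end{proof}

\subsection{Infinitesimal points}
Let $p>0$ and let $(C,Z)$ be a family over $k$. Normalize the Poincar\'e bundle on $J(C)\times C$ at a point of each component of $C$, and let $\Theta\in\CH^n(J(C)\times X_k)$ be its composition with $Z$. Then $\Theta_b=Z_*b$. The crystalline class of $\Theta$ is, up to sign,
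\begin{equation}\label{E:theta}
\cl(\Theta)=\sum_i\eta_i\otimes Z_*e_i ,
\end{equation}
where $(\eta_i)$ and $(e_i)$ are dual bases of $H^1_\cris(J(C)/\WW)$ and $\TT_pJ(C)$. Put $R_r=k[t]/(t^r)$. We call an $R_r$-point \emph{constant} if it comes from a $k$-point.

\begin{lem}\label{L:infinitesimal}
Let $\beta\in J(C)(R_r)$. If $\beta^*\cl(\Theta)=0$ in $H^{2n}_\cris(X_{R_r}/\WW)$, then $\psi_Z(\beta)$ is constant.
\end{lem}

\begin{proof}
The crystalline cohomology of $R_r$ is computed by the $p$-completed de Rham complex of the divided power envelope $\WW[t,\,t^{ri}/i!]_{i\geq1}$. Grade this complex by giving $t$ and $dt$ degree $1$. For $0<m<pr$, its part of degree $m$ is the direct summand
\[
\big[\,\WW\,t^m\xrightarrow{\ m\ }\WW\,t^{m-1}dt\,\big].
\]
Taking the coefficient of $d(t^m)$ gives a map $H^1_\cris(R_r/\WW)\to\frac1m\WW/\WW$.

Let $A$ be an abelian variety and $a\in A(R_r)$. Composing this map with $a^*$ gives a linear form on $H^1_\cris(A/\WW)$, that is, an element
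\[
x_m(a)\in\TT_pA[1/p]/\TT_pA\qquad(0<m<pr).
\]
It is functorial in $A$ and compatible with lowering $r$. It has two further properties.

\smallskip
(i) \emph{We have $x_m(a)=0$ if $p\nmid m$, and $Vx_{pm}(a)=x_m(a)$ if $m<r$.} The first statement is clear. For the second, $a^*$ commutes with $\varphi$, which sends $c\,d(t^m)$ to $\sigma(c)\,d(t^{pm})$. Moreover $\langle\varphi\eta,x\rangle=\sigma\langle\eta,Vx\rangle$ for $\eta\in H^1_\cris(A/\WW)$ and $x\in\TT_pA$.

\smallskip
(ii) \emph{If all $x_m(a)$ vanish, then $a$ is constant.} Otherwise let $j<r$ be maximal with $a$ constant modulo $t^j$. Modulo $t^{j+1}$, the point $a$ is the pull-back of a nonzero tangent vector $v\in A(k[\epsilon]/(\epsilon^2))$ under $\epsilon\mapsto t^j$. Since $pj<p(j+1)$, we get $x_{pj}(a)=x_p(v)$. Extend $v$ to $\gamma\in A(k[[\epsilon]])$. For $\eta\in H^1_\dR(A)$, the value $\langle\eta,px_p(v)\rangle\in k$ is the coefficient of $\epsilon^{p-1}d\epsilon$ in $\gamma^*\eta$. It is nonzero exactly when the image of $\eta$ under the Cartier map $H^1_\dR(A)\to H^0(A,\Omega^1)$ does not vanish on $v$. This map is surjective, because the conjugate spectral sequence of $A$ degenerates. So $x_p(v)\neq0$, a contradiction.

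\smallskip
Now use the K\"unneth formula and project $\beta^*\cl(\Theta)$ to the summand of degree $m$. This summand is $H^{2n-1}(R\Gamma_\cris(X_k/\WW)\otimes^{\mathbf L}\WW/m)$, which contains $H^{2n-1}_\cris(X_k/\WW)/m$. By \eqref{E:theta}, we obtain $Z_*x_m(\beta)=0$ in $H_p[1/p]/H_p$ for all $0<m<pr$. Let $x\in\TT_pJ(C)[1/p]$ represent $x_m(\beta)$. By (i), $V^iZ_*x\in H_p$ for all $i\geq0$. Thus $Z_*x\in M\subseteq L_p$, and $\psi_Z(x)=q_p(Z_*x)$ is integral. This means that $x_m(\psi_Z(\beta))=0$, and (ii) concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
(1) By Proposition~\ref{P:basechange}, $J_a^{2n-1}(X_\Omega)=(J_a)_\Omega$. By its universal property and transport of structure, $\Aut(\Omega/K)$ acts semilinearly on it so that $\psi$ is equivariant. By Lemma~\ref{L:families} there is a family $(C,Z)$ over $K$ with $\psi_Z$ surjective. The map $\psi_Z$ is equivariant, so its kernel is stable under $\Aut(\Omega/K)$. By Proposition~\ref{P:sep} and (F2), this subgroup scheme is defined over $K^\sep$. By Galois descent it is defined over $K$. The quotient of $J(C)$ by it is the required model $J^{2n-1}_{a,X/K}$.

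Given two such models, the identity of $(J_a)_\Omega$ is defined over $K^\sep$ by (F2) and commutes with the Galois action, so it is defined over $K$. The statement for $J_W$ now follows from (F4).

\smallskip
(2) Independence of $\Omega$ and compatibility with field extensions follow from Proposition~\ref{P:basechange} and uniqueness. A correspondence over $K$ induces equivariant homomorphisms, and these descend to $K$ by (F2).

\smallskip
(3) The point $\psi_W(z)$ is fixed by $\Aut(\Omega/K)$ and $\alpha$ is \'etale. So it suffices to show that $\psi(z)$ is a $K^\sep$-point. We may assume that $K$ is finitely generated of characteristic $p>0$, and we may make finite separable extensions. By Lemma~\ref{L:families}, $z_k=Z_*b$ for a family $(C,Z)$ over $K$. We can arrange that $\Theta$ is defined over $K$, and that for some $K'=K^{1/p^e}$ we have $b\in J(C)(K')$ and $z_{K'}=b^*\Theta$ in $\CH^n(X_{K'})$. All these schemes are essentially smooth over $\FF_p$, so
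\[
\cl(z)_{K'}=b^*\cl(\Theta)\quad\text{in } H^{2n}_\cris(X_{K'}/\ZZ_p).
\]

Let $\iota:K'\to R_{p^e}$ be a $K$-algebra homomorphism. The class $\iota(b)^*\cl(\Theta)$ is the pull-back of $\cl(z)$ along $X_{R_{p^e}}\to X$, so it does not depend on $\iota$. By \eqref{E:theta} it vanishes when $\iota$ is the inclusion $K'\subseteq k$. Hence it always vanishes. By Lemma~\ref{L:infinitesimal}, the point $a=\psi_Z(b)=\psi(z)$ has $\iota(a)$ constant for every $\iota$.

Let $s_1,\dots,s_c$ be a $p$-basis of $K$ and put $u_i=s_i^{1/p^e}$. Each affine coordinate of $a$ is uniquely a polynomial over $K$ in the $u_i$, of degree $<p^e$ in each. Take for $\iota$ the map that sends $u_i$ to $u_i+t$ and fixes the other $u_j$. Constancy of $\iota(a)$ shows that these polynomials do not involve $u_i$. As $i$ is arbitrary, $a$ is a $K$-point.

For the last assertion, regularity gives a morphism $T_k\to J_W^{2n-1}(X_k)$. Apply (2) and what we just proved to the generic fiber of $Z$, over the field $K(T)$. This shows that the morphism is defined over $K$ at the generic point of $T$, and hence everywhere. \qed

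\subsection{Coniveau and further remarks}

\begin{proof}[Proof of Corollary~\ref{C:coniveau}]
The map $q_\ell$ is surjective by Theorem~\ref{T:exist}, and it is equivariant because it is unique. Let $(C,Z)$ be a family spanning $N_\ell$. Numerical motives form a semisimple category \cite{Jannsen}. So there is a rational correspondence $\Psi$ from $X_\Omega$ to $C$ with $Z\Psi Z$ numerically equivalent to $Z$. Under the hypothesis, $Z_*\Psi_*Z_*=Z_*$ in cohomology, so $\Psi_*$ is injective on $N_\ell$. An integral multiple of $\Psi$ induces a homomorphism $J_a^{2n-1}(X_\Omega)\to J(C)$. Hence $\Psi_*|_{N_\ell}$ factors through $q_\ell[1/\ell]$, and $q_\ell$ is injective.
\end{proof}

\begin{rem}[Geometrically rational threefolds]\label{R:BW}
Suppose that $X_k$ is a rational threefold. By Abhyankar's resolution of indeterminacies and the blow-up formula, there are a family $(C,Z)$ and a correspondence $\Psi$ from $X_k$ to $C$ with $Z_*\Psi_*=\mathrm{id}$ on $\A^2(X_k)$. Every regular homomorphism then has the form $\phi=\phi_Z\circ\Psi_*$, and so is cohomological. Hence $J_a^3=J_W^3=\Ab^2$. By uniqueness, our model is the abelian variety constructed in \cite[Thm.~3.1]{BW}.
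\end{rem}

\section{An algebraic representative with no model}

We now prove Theorem~\ref{T:counter}. Choose $s\in K\setminus K^p$, and put $K_0=\FF_p(s)$, $k=\overline K$ and $u=s^{1/p}$. Note that $u\notin K^\sep$. Varieties are constructed over $K_0$, and cohomology is taken over $k$. An unadorned $H^i$ means crystalline cohomology over $\WW$.

The threefold will be a product $S\times E$. We shall find a homomorphism to $\Ab^2$ whose kernel contains a copy of $\alpha_p$ defined over $K_0(u)$. If $\Ab^2$ descended, the kernel would have to be much larger, and this would make too many classes in $H^2(S)_\tau$ divisible by $p$.

\subsection{A finite group scheme}
Let $E/\FF_p$ be an elliptic curve whose Frobenius $\pi$ satisfies $\pi^2=-p$. Then $\ker\pi=\alpha_p$ and $\pi^\vee=-\pi$. With $\mathcal P$ the Poincar\'e bundle on $E\times E$, put
\[
\mathcal M=(1\times\pi)^*\mathcal P\simeq(\pi^\vee\times1)^*\mathcal P .
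\]
Translations by $\alpha_p\times0$ and by $0\times\alpha_p$ lift to actions $\rho_1$ and $\rho_2$ on $\mathcal M$. They satisfy
\[
\rho_2(w)\rho_1(v)=e(w,v)\,\rho_1(v)\rho_2(w)
\]
for a biadditive pairing $e:\alpha_p\times\alpha_p\to\mathbb G_m$.

There is a supersingular abelian variety $B/\FF_p$ containing $\alpha_{p^7}\times\alpha_{p^7}$. Indeed, the Weil restriction of $E_{\FF_{p^7}}$ to $\FF_p$ has rational contravariant Dieudonn\'e module $\QQ_p[F]/(F^{14}+p^7)$. This contains the lattice $\ZZ_p[F,V]/(FV-p,F^7+V^7)$, whose quotient by $V$ is $\FF_p[F]/(F^7)$, the Dieudonn\'e module of $\alpha_{p^7}$. We take for $B$ the square of the abelian variety with this lattice.

Define finite subgroup schemes of $\mathbb G_a^2$ over $K_0$ by
\[
G=\{(y_1,y_2)\in\alpha_{p^7}^2:\ y_1^p=sy_2^p\},\qquad Q=\{(c_1,c_2):\ c_1^p=c_1,\ c_2^p=sc_1\},
\]
and put $A=B_{K_0}/G$. On $Q\times G$ we have $(c_1y_1-c_2y_2)^p=0$. So there is a biadditive map $\varepsilon:G\times\alpha_p\to Q^\vee$ to the Cartier dual of $Q$, given by
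\[
\varepsilon(y,v):\ (c_1,c_2)\longmapsto e(c_1y_1-c_2y_2,\,v).
\]
Let $\Gamma$ be the scheme $Q^\vee\times G\times\alpha_p$ with the group law
\[
(\chi,y,v)(\chi',y',v')=(\chi\chi'\varepsilon(y,v'),\ y+y',\ v+v').
\]
Over $k$ we have a point $(1,u)\in Q(k)$ and a homomorphism $\xi:G_k\to\alpha_p$, $\xi(y)=y_1-uy_2$. They give $Q_k\simeq\ZZ/p\times\alpha_p$ and $G_k\simeq\alpha_p\times\alpha_{p^7}$. So $\Gamma$ is infinitesimal, with Lie algebra of dimension $5$. By construction,
\begin{equation}\label{E:action}
(\chi,y,v)\longmapsto\chi(1,u)\,\rho_1(v)\,\rho_2(\xi(y))
\end{equation}
is an action of $\Gamma_k$ on $\mathcal M$.

\subsection{The surface}
By the Godeaux--Serre construction, extended to finite group schemes by Raynaud \cite[\S4.2]{Raynaud}, there is a complete intersection $U\subseteq\mathbb P^N_{K_0}$ of dimension $3$ on which $\Gamma$ acts freely, with $U_0=U/\Gamma$ smooth. The scheme $U$ itself need not be smooth. Let $\Gamma$ act on $B\times E$ by translation through $G\times\alpha_p$, and put
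\[
Y=(B\times E\times U)/\Gamma,\qquad P=A\times E,\qquad g=\dim P .
\]
Then $Y$ is a $(B\times E)$-torsor over $U_0$, and it is smooth and projective. The quotient map $B\to A$ and $\pi$ give a morphism $f:Y\to P$.

\begin{lem}\label{L:Y}
We have $b_1(Y)=2g$, and the Picard number of $Y_k$ is $b_2(Y)$. Moreover
\begin{equation}\label{E:bounds}
h^0(\Omega^1_Y)\leq g+5,\qquad h^1(\OO_Y)+\dim\ker\big(H^2(P,\OO)\to H^2(Y,\OO)\big)\leq g+1 .
\end{equation}
\end{lem}

\begin{proof}
The map $B\times E\times U\to Y$ is a universal homeomorphism. The abelian variety $B\times E$ is supersingular, and $U$ has the $\ell$-adic cohomology of $\mathbb P^N$ in degrees $\leq2$. This gives the first two assertions.

Since $U$ is a complete intersection of dimension $3$, we have $H^0(\OO_U)=k$, $H^0(\OO_U(i))=0$ for $i<0$, and $H^1(\OO_U(i))=0$ for all $i$. The Euler sequence then shows that the cotangent complex $\mathbb L_U=[\mathcal I/\mathcal I^2\to\Omega^1_{\mathbb P^N}|_U]$ has $H^0(U,\mathbb L_U)=0$. As $U\to U_0$ is a $\Gamma$-torsor, $\mathbb L_{U/U_0}\simeq\OO_U^5\oplus\OO_U^5[1]$. The triangle $\Omega^1_{U_0}|_U\to\mathbb L_U\to\mathbb L_{U/U_0}$ gives $h^0(\Omega^1_{U_0})\leq5$. Since $\Omega^1_{Y/U_0}$ is trivial of rank $g$, the first inequality follows.

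The pull-back of $f$ along $B\times E\to P$ is the trivial fibration with fiber $U/Q^\vee$. This fiber has $H^0(\OO)=k$ and
\[
H^1(\OO)=\operatorname{Hom}(Q^\vee_k,\mathbb G_a)=\operatorname{Lie}Q_k=k .
\]
So $f_*\OO_Y=\OO_P$ and $h^0(R^1f_*\OO_Y)\leq1$. The Leray spectral sequence gives the second inequality.
\end{proof}

Cut $Y$ successively by smooth hypersurfaces of large degree to obtain a threefold $Y_3$, and then a surface $S\subseteq Y_3$. By Serre vanishing and duality, these steps preserve $H^0(\Omega^1)$ and $H^1(\OO)$ and are injective on $H^2(\OO)$. So \eqref{E:bounds} holds for $S$. By the weak Lefschetz theorem and \cite{KM}, we have $b_1(S)=2g$, and divisors span the second rational cohomology of $Y_3$, both $\ell$-adic and crystalline.

Fix $\ell\neq p$. We choose $S$ so that in addition
\begin{equation}\label{E:irred}
H^2(S,\QQ_\ell)/H^2(Y_3,\QQ_\ell)\ \text{ is an absolutely irreducible Galois module over }K_0 .
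\end{equation}
This is possible for the following reason. The monodromy of the family of all smooth members of the linear system is absolutely irreducible on the vanishing cohomology, by the conjugacy of vanishing cycles and the hard Lefschetz theorem \cite[\S\S4.2--4.3]{Deligne}. Since $K_0$ is Hilbertian, some member defined over $K_0$ has the same monodromy group, by the Frattini argument of \cite[\S10.6]{Serre}.

Let $\Phi:H^i(\OO)\to H^i_\dR$ be the $p$-linear map induced by $h\mapsto h^p$ from $\OO$ to $\Omega^\bullet$. It is multiplicative. The reduction of $\varphi$ modulo $p$ is the projection to $H^i(\OO)$ followed by $\Phi$.

\begin{lem}\label{L:six}
The kernel of $H^2(P,\OO)\xrightarrow{\Phi}H^2(P)/p\to H^2(S)_\tau/p$ has dimension at most $6$.
\end{lem}

\begin{proof}
Let $I\subseteq H^2_\dR(S)$ be the image of the torsion of $H^2(S)$. The kernel in question is killed by the composition
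\[
H^2(P,\OO)\longrightarrow H^2(S,\OO)\xrightarrow{\ \Phi\ }H^2_\dR(S)\longrightarrow H^2_\dR(S)/I .
\]
By \eqref{E:bounds}, the first map has kernel of dimension at most $g+1-h^1(\OO_S)$. By the conjugate spectral sequence, the second has kernel of dimension $h^1(\OO_S)+h^0(\Omega^1_S)-h^1_\dR(S)$. By universal coefficients, $\dim I=h^1_\dR(S)-2g$. The sum of these three numbers is $h^0(\Omega^1_S)+1-g\leq6$.
\end{proof}

From now on $X=S\times E$ and $n=2$.

\begin{lem}\label{L:Psi}
There is a correspondence $\Psi$ from $X_k$ to a curve $C$ such that $\Psi_*:H_l[1/l]\to\TT_lJ(C)[1/l]$ is injective on $N_l$ for both $l=p$ and $l=\ell$.
\end{lem}

\begin{proof}
By Proposition~\ref{P:basechange} and Lemma~\ref{L:families}, some family $(C,Z)$ over $K_0$ spans both $N_p$ and $N_\ell$. Let $\Psi$ be the transpose of $Z$. Its kernel is the orthogonal complement of $N_l$, so we must show that the cup product is nondegenerate on $N_l$. In this proof, cohomology has coefficients in $\WW[1/p]$ or $\QQ_\ell$, and we omit Tate twists.

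The decomposition
\[
H^3(X)=H^3(S)\oplus\big(H^2(S)\otimes H^1(E)\big)\oplus H^1(S)
\]
is induced by correspondences. The outer summands lie in $N_l$ and are dual to each other. The endomorphisms of $E_k$ span all endomorphisms of $H^1(E)$. So the middle part of $N_l$ is $N'\otimes H^1(E)$, where $N'$ is the image of the map $H^1(C)\otimes H^1(E)\to H^2(S)$ induced by $Z$. The space $N'$ contains all divisor classes, hence contains $H^2(Y_3)$. It suffices to show that $N'$ is either $H^2(Y_3)$ or $H^2(S)$. Indeed, the cup product is nondegenerate on these spaces, by the Hodge index theorem and by Poincar\'e duality respectively.

For $l=\ell$ this follows from \eqref{E:irred}. For $l=p$, spread out over an open subset of $\Spec\FF_p[s]$. Relative crystalline cohomology gives overconvergent $F$-isocrystals \cite{MT}, and the maps above are morphisms of such objects by full faithfulness \cite{Kedlaya}. So it suffices to show that the overconvergent $F$-isocrystal $H^2(S)/H^2(Y_3)$ is irreducible. At closed points it has the same Frobenius polynomials as its $\ell$-adic counterpart \cite{KM}. Each of its irreducible constituents over $\overline\QQ_p$ has an $\ell$-adic companion \cite{Abe,Lafforgue}. By Chebotarev's theorem and \eqref{E:irred}, there is only one constituent.
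\end{proof}

\subsection{Proof of Theorem~\ref{T:counter}}
We first treat $X=S\times E$. Let $\phi:\A^2(X_k)\to\Ab^2(k)$ be the initial regular homomorphism.

\smallskip
\emph{Step 1: a family of cycles defined over $k$.}
Let $\widetilde X\subseteq B\times E\times U\times E$ be the preimage of $X\subseteq Y\times E$, where the last factor maps by $\pi$. It is a $(\Gamma\times\alpha_p)$-torsor over $X$. Let $\Gamma'\subseteq\Gamma_k\times\alpha_p$ and $G'\subseteq G_k\times\alpha_p$ be the graphs of $\xi$. Put
\[
X'=\widetilde X_k/\Gamma',\qquad P'=(B\times E)_k/G' .
\]
The map $\nu:X'\to X_k$ is finite and flat of degree $p$. The first and fourth projections of $\widetilde X$ induce $X'\to P'$. This map lies over the map $X=S\times E\to A\times E$ given by $S\to A$ and the identity of $E$.

By \eqref{E:action}, the pull-back of $\mathcal M$ under the second and fourth projections of $\widetilde X_k$ descends to a line bundle $\mathcal M'$ on $X'$. Let $D\in\CH^1(X_k)$ be its norm. Let $\mathcal M_X$ be the pull-back of $\mathcal M$ along the map $S\times E\to E\times E$ induced by $f$. Since $(\pi\times\pi)^*\mathcal M\simeq\mathcal M^p$, the bundles $\nu^*\mathcal M_X$ and $\mathcal M'^p$ agree on $\widetilde X_k$. Taking norms, we see that $D-c_1(\mathcal M_X)$ is torsion.

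By regularity, $\lambda\mapsto\phi(\lambda\cdot D)$ is a homomorphism $h:(A\times E)_k^\vee\to\Ab^2$. By the projection formula, it factors through the homomorphism
\[
P'^\vee\longrightarrow\Ab^2,\qquad\lambda'\longmapsto\phi\big(\nu_*(c_1(\lambda')\,c_1(\mathcal M')\cap[X'])\big).
\]

\smallskip
\emph{Step 2: the consequence of descent.}
Suppose that $\Ab^2$ has a model over $K^\sep$. By (F2), $h$ is defined over $K^\sep$. The kernel of the dual of $B\times E\to A\times E$ is the Cartier dual $(G\times\alpha_p)^\vee$. Let $G_0\subseteq G\times\alpha_p$ be the annihilator of $\ker h\cap(G\times\alpha_p)^\vee$. It is defined over $K^\sep$. For a subgroup $G_1\subseteq G_k\times\alpha_p$, the map $h$ factors through $((B\times E)/G_1)^\vee$ if and only if $G_1$ contains $(G_0)_k$.

By Step 1, $(G_0)_k\subseteq G'$. So, with $y_3$ the coordinate on $\alpha_p$, the function $y_3-y_1+uy_2$ vanishes on $(G_0)_k$. Since $1$ and $u$ are linearly independent over $K^\sep$, the function $y_2$ vanishes on $G_0$. Put $A_1=B/(\alpha_p\times0)$. We conclude that
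\begin{equation}\label{E:factor}
h|_{A^\vee}\ \text{ factors through }\ A^\vee\to A_1^\vee .
\end{equation}
The kernel of $A_1\to A$ is $\alpha_{p^7}$. Hence $H^1(A_1)/H^1(A)$ has length $7$ and is killed by $V$.

\smallskip
\emph{Step 3: integrality.}
Let $\Psi$ be as in Lemma~\ref{L:Psi}, and let $J\subseteq J(C)$ be the image of the regular homomorphism $\Psi_*$. The sum of $\Psi_*\widetilde N_p$ and the \'etale part of $\TT_pJ$ is a lattice stable under $F$ and $V$. It defines a purely inseparable isogeny $J'\to J$. The homomorphism attached to any family lifts to $J'$. Since $J'(k)=J(k)$, Lemma~\ref{L:regular} shows that $\Psi_*$ lifts to a regular homomorphism to $J'$, which must factor through $\Ab^2$.

The composition $A^\vee\to\Ab^2\to J'$ acts on Dieudonn\'e modules by $x\mapsto\Psi_*(x\cup D)$. By \eqref{E:factor}, $\Psi_*(x\cup D)\in\TT_pJ'$ for every $x\in H^1(A_1)\subseteq H^1(A)[1/p]$. This element has no \'etale component, because $A$ is supersingular. So it lies in $\Psi_*\widetilde N_p$. As $x\cup D\in N_p$ and $\Psi_*$ is injective on $N_p$, we obtain
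\begin{equation}\label{E:divisible}
x\cup c_1(\mathcal M_X)\in\widetilde N_p\subseteq H^3(X)_\tau\qquad\text{for all }x\in H^1(A_1).
\end{equation}

\smallskip
\emph{Step 4: the contradiction.}
For $x\in H^1(A_1)$ we have $Vx\in H^1(A)$. Let $w$ be its image in $H^1(A)/VH^1(A)=H^1(A,\OO)$. As $x$ varies, $w$ runs through a subspace of dimension $7$. The reduction of $px=\varphi(Vx)$ modulo $p$ is $\Phi(w)$.

Let $a$ be a basis of $H^1(E,\OO)$. The image of $\pi^*$ on $H^1_\dR(E)$ is the line spanned by $\Phi(a)$. The two descriptions of $\mathcal M$ therefore show that $c_1(\mathcal M)$ reduces to a nonzero multiple of $\Phi(a)\otimes\Phi(a)$. Multiply \eqref{E:divisible} by $p$, project to $H^2(S)_\tau\otimes H^1(E)$, and reduce modulo $p$. We find that $\Phi(w\cup a)$ vanishes in $H^2(S)_\tau/p$. But the classes $w\cup a$ form a subspace of dimension $7$ of $H^2(P,\OO)$. This contradicts Lemma~\ref{L:six}. So $\Ab^2$ has no model over $K^\sep$.

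\smallskip
\emph{Step 5: comparison with $J_W$, and the other values of $(n,d)$.}
The map $\Psi_*$ factors through $\psi$ and is injective on $N_\ell$, so $2\dim J_a^3=\dim N_\ell$. In codimension $2$ the map of (F3) is injective, by the Merkurjev--Suslin theorem (see \cite{Murre}). So for every family, $T_\ell\phi_Z$ kills the kernel of $Z_*:T_\ell J(C)\to H_\ell$. Hence $2\dim\Ab^2\leq\dim N_\ell$, and the surjection $\Ab^2\to J_W^3$ is an isogeny. It is purely inseparable, because $\psi_W$ lifts along no nontrivial \'etale isogeny.

For $2\leq n\leq d-1$, take $X\times\mathbb P^{d-3}$. The decomposition
\[
\A^n(X_k\times\mathbb P^{d-3})=\bigoplus_{i=0}^{d-3}\A^{n-i}(X_k)
\]
is given by correspondences. So $\Ab^n$ exists, and $\Ab^n$ and $J_W^{2n-1}$ are the products of the corresponding abelian varieties for $X_k$. The factors in codimensions $1$ and $3$ agree by Theorem~\ref{T:exist}, and the factor in codimension $2$ occurs. By (F2), a model of $\Ab^n$ over $K^\sep$ would give one of $\Ab^2(X_k)$. \qed

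\end{document}
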